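# An O(kn²) algorithm for the rank of a deterministic automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rank of a deterministic finite automaton is the least positive number of states to which a word can map its state set. The complete automata of rank one are the synchronising automata. For $n$ states and $k$ letters, the classical test for synchronisability takes $O(kn^2)$ time. The best bound for finding a reset word has been $O(n^3+kn^2)$ since Eppstein's algorithm of 1990, and the same bound is the best known for computing the rank. We remove the cubic term. Our algorithm is deterministic and computes the rank of any complete automaton, with a straight-line program for a word attaining it, in $O(kn^2)$ time. It also handles strongly connected partial automata, for which the previous bound was $O(kn^3)$.

## 1 Introduction

A word acts on the states of a deterministic finite automaton (DFA), and the size of its image is called its rank. The least positive rank of a word is the rank of the automaton. In a complete DFA, a word of rank one is a *reset word*: it leads to the same state wherever it is started. Such words are the subject of the Černý conjecture and of a large literature [15].

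The rank is of interest beyond the value one. For a complete DFA it is the common rank of the elements in the minimal ideal of the transition monoid. For the decoder of a finite prefix code, which is a strongly connected partial DFA, it is the degree of the code [3].

Let $n$ be the number of states and $k$ the number of letters. Whether a complete DFA has a reset word can be decided in $O(kn^2)$ time by a search among pairs of states [4, 5]. Every known method that goes on to construct the word, or to determine the rank, needs cubic time in the worst case.

- Eppstein [5] finds a reset word in $O(n^3+kn^2)$ time.
- Rystsov [12] computes the rank in $O(k^4n^4)$ time.
- Kiefer and Ryzhikov [8] recently lowered this to $O(n^3+kn^2)$, and also find a transformation of minimum rank. They describe the corresponding word by a straight-line program of size $O(n^2)$, so the cubic term is not caused by the size of the output.
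- For strongly connected partial DFAs, Berlinkov, Ferens, Ryzhikov and Szykuła [2] give an $O(kn^3)$ algorithm.

**Contributions.** We close the gap between the synchronisability test and these problems.

**Theorem 1.1.** *Let $A$ be a DFA with $n$ states and $k$ letters that is complete or strongly connected. The rank of $A$, and a straight-line program of size $O(n\log^2 n)$ for a word of that rank, can be computed deterministically in $O(kn^2)$ time and $O(kn+n^2)$ space.*

*The transformation induced by this word is obtained within the same bounds if $A$ has a single sink component, and in $O(n^2\log^2 n)$ additional time otherwise.*

For a fixed alphabet this saves a factor of $n$. Any faster algorithm for the rank would also improve the classical synchronisability test. Some restriction on partial automata is to be expected, since without one, deciding whether the rank is one is PSPACE-complete [1].

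The word that we construct can be exponentially long, whereas the words in [5, 8] have polynomial length. We leave open whether a program for a reset word of polynomial length can be found in subcubic time.

**Historical overview.** The usual method is greedy. It repeatedly takes two states of the current image and appends a word that merges them. There can be $n-1$ such steps, and a merging word can have quadratic length. Eppstein [5] reaches cubic time by precomputing the actions of merging words.

Pin [11] observed that short words suffice if the current word may be used twice. If $u$ does not have minimum rank, a dimension argument gives a word $w$ of linear length such that $uwu$ has smaller rank. Lemma 4.1 is this argument in the form that we need. By itself it still gives a cubic algorithm, because $n$ words of length $n$ must be found and applied to $n$ states.

We show that logarithmically many such words are enough. This draws on two further ideas. The first is that a transitive permutation group forces the kernel classes of a map of minimum rank to have equal size; see Neumann [9], and Friedman [6] for a weighted relative. The second is to lower the rank by avoiding a state that forms a kernel class on its own, as in the work of Trahtman [14] and Szykuła [13] on the length of reset words.

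An automaton need not come with a transitive group. Our algorithm creates one on the current image, and then uses it to turn a single loss of rank into a halving. The bookkeeping, with counters and a halving argument, is in the tradition of partition refinement [7, 10].

**Overview of the article.** Section 2 fixes the terminology. Section 3 gives the algorithm for strongly connected automata, with its correctness and complexity. It relies on a search procedure, treated in Section 4, and on the data structures of Section 5. Section 6 extends the result to all complete automata.

## 2 Automata and their rank

**Definition 2.1 (Automaton).** A *DFA* is a triple $A=(Q,\Sigma,\delta)$, where $Q$ is a set of $n\ge1$ states, $\Sigma$ is a set of $k\ge1$ letters, and $\delta$ is a partial function from $Q\times\Sigma$ to $Q$. It is *complete* if $\delta$ is total.

We write $qw$ for the state reached from $q$ by the word $w$, and $qw=\bot$ if this is undefined. We also put $\bot w=\bot$. For $X\subseteq Q$, let
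$$Xw=\{qw\mid q\in X\}\setminus\{\bot\}.$$
The automaton is *strongly connected* if for all $p,q\in Q$ there is a word $w$ with $pw=q$. A *sink component* is a strongly connected component that no transition leaves.

**Definition 2.2 (Rank).** The *rank* of a word $u$ is $|Qu|$. The *rank* of $A$ is the least positive rank of a word, and a word attaining it has *minimum rank*. The *classes* of $u$ are the sets $\{q\in Q\mid qu=s\}$ for $s\in Qu$. A word $w$ *compresses* $X\subseteq Q$ if $0<|Xw|<|X|$.

**Lemma 2.3.** *Let $A$ be strongly connected and let $S=Qu$ be non-empty. Then $u$ has minimum rank iff no word compresses $S$.*

*Proof.* If $w$ compresses $S$, then $uw$ has a smaller positive rank than $u$. Conversely, let $0<|Qv|<|S|$. Choose $p$ with $pv\ne\bot$, and a word $y$ that maps some state of $S$ to $p$. Then $yv$ compresses $S$. ∎

A *straight-line program* is a sequence of rules. Each rule defines a word as the concatenation of two items, each of which is a letter, the empty word $\varepsilon$, or a word defined earlier. The *size* of the program is the number of rules. The *table* of a word $w$ is the array of the values $qw$ for $q\in Q$. A concatenation costs one rule, and its table is computed from the tables of its factors in $O(n)$ time.

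We use a random-access machine with $O(\log(kn))$-bit registers. The input consists of the tables of the letters.

## 3 The algorithm

In Sections 3–5 the automaton is strongly connected and possibly partial. We first describe the algorithm abstractly and give each step a time budget. Sections 4 and 5 show that the budgets are met.

### 3.1 The essential data types

Fix a state $r$, the *root*. For every $q\in Q$, fix words $x_q$ and $y_q$ such that
$$qx_q=r\qquad\text{and}\qquad ry_q=q.$$
We call these $2n$ words the *routes*. They never change, and their tables are computed at the start.

The algorithm maintains a *current word* $u$, stored as a straight-line program together with its table. It also maintains the image $S=Qu$. Initially $u=\varepsilon$.

We call $u$ *stable* if there is no route $g$ such that $gu$ compresses $S$. As $Sgu\subseteq S$, stability means that for every route $g$ either $Sgu=\emptyset$ or $Sgu=S$. In the second case $gu$ permutes $S$.

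### 3.2 Overview of the algorithm

The current word is changed only by a procedure `reduce`. It receives a word that compresses $S$ and lowers the rank of $u$, while preserving the following property.

**Invariant 3.1 (Root and nesting).** We have $ru=r$, and every earlier value of $u$ is both a prefix and a suffix of $u$.

In particular $r\in S$, so the rank of $u$ is positive. If $\hat u$ is an earlier value, then $S\subseteq Q\hat u$, and every class of $u$ is a union of classes of $\hat u$.

The algorithm works in *rounds*, each with three parts.

1. It reduces with routes until $u$ is stable. The routes then yield permutations that act transitively on $S$.
2. It searches for one word that compresses $S$. If there is none, it stops.
3. It reduces with this word, and then uses the permutations to go on reducing until $S$ has at most half its former size.

Only the second part has to follow a long word letter by letter. The third part ensures that this happens rarely, and on rapidly shrinking sets.

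### 3.3 In-depth description of the algorithm

```
Algorithm 1: a word of minimum rank                      time budget

 1  compute the routes; u := ε; S := Q                   O(kn + n²)
 2  loop
 3     while gu compresses S for some route g do         O(n) per test
 4        reduce(gu)
 5     û := u; Ŝ := S                                    O(n)
 6     w := search(u)                                    O(kn²) in total
 7     if w = none then return u
 8     reduce(w)
 9     while |S| > |Ŝ|/2 do                              O(n) per iteration
10        if some q has qû ≠ ⊥ and qu = ⊥ then
11           take such a q, and p := r
12        else
13           take q in a common class of û and u,
             and p in Ŝ \ S
14        reduce(x_p û y_q u)

15  procedure reduce(w)                                  O(dn) if |S| drops by d
16     take s in S with sw ≠ ⊥, and t with tu = s
17     u := u y_t u w x_{sw} u;  S := Qu
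```

The budgets of Lines 3 and 9 exclude the calls of `reduce`. The argument $w$ of `reduce` is passed together with its values on $S$. Its values elsewhere are not needed, because at Line 17 it is preceded by $u$. The two routes at Line 17 guide the root through $w$ and back to itself.

The function `search` satisfies the following specification, proved in Lemma 4.3.

> **(∗)** If some word compresses $S$, then `search(u)` returns such a word, with its values on $S$. Otherwise it returns `none`.

**Example 3.2.** Take the Černý automaton on $Q=\{0,1,2,3\}$. The letter $a$ adds one modulo 4, and $b$ maps $0$ to $1$ and fixes the other states. Let $r=1$, and let all routes be powers of $a$.

The empty word is stable. Suppose that the first search returns $b$. After Line 8 we have $u=b$ and $S=\{1,2,3\}$, with classes $\{0,1\}$, $\{2\}$ and $\{3\}$.

Line 13 can choose $q=2$ and $p=0$. The word $x_0y_2=aa$ moves the unoccupied state $0$ onto the class $\{2\}$. So $Saa$ misses this class, and $aab$ compresses $S$. The reduction gives $S=\{1,3\}$, and the rank has been halved without a further search.

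In the second round no route helps. The search finds $abaaab$, which merges $1$ and $3$, and the rank drops to one.

### 3.4 Correctness

We show by induction over the execution that every argument of `reduce` compresses $S$ and that Invariant 3.1 holds. The invariant is trivially true for $u=\varepsilon$.

**Lemma 3.3.** *If $w$ compresses $S$, then `reduce(w)` preserves Invariant 3.1 and replaces $S$ by a proper subset.*

*Proof.* The states $s$ and $t$ exist because $Sw\neq\emptyset$ and $S=Qu$. The new word $u'=u\,y_t\,u\,w\,x_{sw}\,u$ begins and ends with $u$. Its six factors take the root successively to $r$, $t$, $s$, $sw$, $r$ and $r$. This gives the invariant, and also $Qu'\subseteq S$.

Since $Quy_tu\subseteq S$, we have $|Qu'|\le|Sw|<|S|$. ∎

The argument at Line 4 compresses $S$ by the loop condition, and the one at Line 8 does so by (∗). For Line 14 we use that $\hat u$ is stable.

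**Lemma 3.4 (Transitivity).** *Let $\hat u$ and $\hat S$ be as set at Line 5. Let $p\in\hat S$, and let $q$ be a state with $q\hat u\ne\bot$. Then $x_p\hat u\,y_q\hat u$ permutes $\hat S$ and maps $p$ to $q\hat u$.*

*Proof.* We have $px_p\hat u=r\hat u=r$. So $\hat Sx_p\hat u$ is non-empty, and by stability $x_p\hat u$ permutes $\hat S$.

Likewise $r\in\hat S$ and $ry_q\hat u=q\hat u\ne\bot$. So $y_q\hat u$ permutes $\hat S$ and maps $r$ to $q\hat u$. The claim follows by composing the two permutations. ∎

**Lemma 3.5 (Halving).** *In each iteration of Lines 9–14, the states $p$ and $q$ exist, and $x_p\hat u\,y_q\,u$ compresses $S$.*

*Proof.* Because of Line 8, $S$ is a proper subset of $\hat S$. The loop condition gives $2|S|>|\hat S|$. By Invariant 3.1 we can write $u=\hat uv$, and then $\hat Sv=S$.

Given $p\in\hat S$ and $q$ with $z=q\hat u\neq\bot$, let $\sigma$ be the permutation of $\hat S$ from Lemma 3.4. Then $p\sigma=z$ and
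$$S\,x_p\hat u\,y_q\,u=(S\sigma)v .$$
We must therefore show that $0<|(S\sigma)v|<|S|$. There are two cases.

- *The condition at Line 10 holds.* Then $zv=qu=\bot$. As $p=r\in S$, we have $z\in S\sigma$, and hence $|(S\sigma)v|<|S|$.

  Since $\hat Sv=S$, the word $v$ is defined on at least $|S|$ states of $\hat S$. The subset $S\sigma$ of $\hat S$ also has $|S|$ states. As $2|S|>|\hat S|$, these two sets meet, so $(S\sigma)v\ne\emptyset$.

- *The condition at Line 10 fails.* Then $v$ is defined on all of $\hat S$. The $|S|$ classes of $u$ are unions of classes of $\hat u$, of which there are fewer than $2|S|$. So some class of $u$ is a single class of $\hat u$, and $q$ exists. The state $p$ exists because $S\neq\hat S$.

  By the choice of $q$, the only state of $\hat S$ that $v$ maps to $qu$ is $z$. As $p\notin S$ and $\sigma$ is injective, $z\notin S\sigma$. Hence $(S\sigma)v$ is a non-empty subset of $S$ that misses $qu\in S$. ∎

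**Theorem 3.6.** *Algorithm 1 returns a word of minimum rank and calls `reduce` at most $n-1$ times. If $S_j$ is the value of $S$ at Line 6 in round $j\geq1$, then*
$$|S_j|\le n/2^{\,j-1}. \tag{1}$$

*Proof.* By Lemmas 3.3 and 3.5, every call of `reduce` shrinks $S$ and leaves it non-empty. This bounds the number of calls, and thereby the number of iterations of both inner loops.

The exit condition of Line 9 gives $|S_{j+1}|\le|S_j|/2$. So (1) holds, and there are at most $\log_2n+1$ rounds. When the algorithm returns, no word compresses $S$ by (∗). Hence $u$ has minimum rank by Lemma 2.3. ∎

### 3.5 Complexity

We add up the budgets. The drops $d$ over all calls of `reduce` sum to at most $n-1$, so these calls take $O(n^2)$ time. Lines 3, 5 and 9–14 are executed $O(n)$ times, at a further cost of $O(n)$ each. All searches together take $O(kn^2)$ time by Lemma 4.4. The total is $O(kn^2)$.

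The straight-line program needs $O(n)$ rules for the routes and $O(1)$ rules per reduction. The words returned by `search` need $O(n\log^2n)$ rules, again by Lemma 4.4.

## 4 Searching for a compressing word

The search goes backwards through pairs of states, as the classical test does, but differs from it in two ways. It also starts from the pairs already dealt with by the current word, which keeps the paths short. And it is resumed rather than restarted in each round, so that no pair is expanded twice.

We first bound the depth that is needed, following Pin [11].

**Lemma 4.1.** *If some word compresses $S$, then there is a word $w$ of length less than $n$ such that $wu$ compresses $S$.*

*Proof.* Let $v$ compress $S$, and take $s\in S$ with $sv\ne\bot$. Then $v\,x_{sv}\,u$ maps $s$ to $r$, so it also compresses $S$. Thus a suitable $w$ exists if we disregard its length.

For a word $w$, let $M_w$ be the $Q\times Q$ matrix whose $(p,q)$ entry is $1$ if $pw=q$ and $0$ otherwise. Let $c$ be the characteristic row vector of $S$. Consider the linear subspace
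$$L=\{e\in\mathbb R^Q\mid eM_u\text{ is constant on }S\}.$$
The entry of $cM_wM_u$ at $t\in S$ counts the states $s\in S$ with $swu=t$. These $|S|$ non-negative integers sum to at most $|S|$. They are therefore all equal iff they are all $0$ or all $1$, that is, iff $Swu=\emptyset$ or $Swu=S$. So $wu$ compresses $S$ iff $cM_w\notin L$.

Let $V_i$ be the span of the vectors $cM_w$ with $|w|\le i$. If $V_i=V_{i+1}$, then $V_i$ is invariant under every letter, and the sequence is constant from there on. Since $\dim V_0=1$, the space $V_{n-1}$ contains $cM_w$ for every word $w$. One of these vectors lies outside $L$. Hence so does some $cM_w$ with $|w|\le n-1$. ∎

A *pair* is an element of $Q\times(Q\cup\{\bot\})$. A word $w$ *resolves* the pair $(p,q)$ if
$$pw\ne\bot\quad\text{and}\quad qw\in\{pw,\bot\}.$$
A word compresses $S$ iff it resolves some pair of distinct states of $S$. Indeed, both conditions say that it either maps two states of $S$ to the same state, or is defined on one state of $S$ and undefined on another.

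If $(p'a,q'a)=(p,q)$ for a letter $a$, we call the pair $(p',q')$ an *$a$-predecessor* of the pair $(p,q)$.

Let $u_j$ be the argument of `search` in round $j$, so that $S_j=Qu_j$. Put $u_0=\varepsilon$ and $S_0=Q$. We keep the tables of all these words.

Between calls, we also keep a set of *marked* pairs and a subset $F$ of them, the *frontier*. Each marked pair has a *witness* word. It is stored either as an index $i$, standing for $u_i$, or as a letter with a pointer to a pair marked earlier. Initially the marked pairs are $(p,p)$ and $(p,\bot)$ for $p\in Q$. They all have witness $u_0$ and belong to $F$.

```
Algorithm 2: search(u_j), called in round j

 1  for all ordered pairs K, K' of distinct classes of u_{j-1} do
 2     if u_j resolves the pairs in K × K' then
 3        mark every unmarked pair in K × K' with witness u_j,
          and add it to F
 4  repeat n times                                      // one sweep
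 5     F' := ∅
 6     for all P in F, letters a, and a-predecessors P' of P do
 7        if P' is unmarked then
 8           mark P' with witness a·witness(P), and add it to F'
 9     F := F'
10  if some pair of distinct states of S_j is marked then
11     return its witness, evaluated on S_j
12  return none
```

As $u_{j-1}$ is a prefix of $u_j$, the word $u_j$ is constant on each class of $u_{j-1}$. So it resolves all pairs in $K\times K'$ or none of them, and Line 2 only needs to inspect one.

**Invariant 4.2 (Marked pairs).** In round $j$, the following hold before and after each sweep.

1. Every marked pair is resolved by its witness.
2. Every witness has the form $wu_i$, where $i\le j$ and $|w|$ is at most the number of sweeps performed so far in all rounds.
3. All predecessors of a marked pair outside $F$ are marked.
4. Every pair resolved by $u_j$ is marked.

*Proof.* If $w$ resolves a pair, then $aw$ resolves its $a$-predecessors. This gives (1). A sweep only extends witnesses that existed before it, and it extends them by one letter, which gives (2). A pair enters the frontier when it is marked, and leaves it only after its predecessors have been marked. This gives (3).

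We prove (4) by induction on $j$. The pairs resolved by $u_0$ are marked initially. Suppose that $u_j$ resolves $(p,q)$. Then $pu_{j-1}\ne\bot$, because $u_{j-1}$ is a prefix of $u_j$. If $u_{j-1}$ resolves $(p,q)$, the pair is marked already. Otherwise $p$ and $q$ lie in distinct classes of $u_{j-1}$, and the pair is marked after Lines 1–3. ∎

**Lemma 4.3.** *Algorithm 2 satisfies (∗).*

*Proof.* A returned word compresses $S_j$ by Invariant 4.2(1).

Conversely, suppose that some word compresses $S_j$. By Lemma 4.1 there are distinct $s,t\in S_j$ and a word $w$ with $|w|<n$ such that $wu_j$ resolves $(s,t)$. Then $u_j$ resolves $(sw,tw)$. By Invariant 4.2(4), this pair is marked before the first sweep of the round.

By Invariant 4.2(3) and Lines 6–8, after a sweep all predecessors of the pairs marked before it are marked. Following $w$ backwards, we conclude that $(s,t)$ is marked after at most $|w|$ sweeps. So the test at Line 10 succeeds. ∎

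**Lemma 4.4.** *All calls of `search` together take $O(kn^2)$ time and add $O(n\log^2n)$ rules to the straight-line program.*

*Proof.* We account for the three parts of the procedure separately.

*Lines 1–3.* Listing the classes and performing the tests at Line 2 takes $O(n+|S_{j-1}|^2)$ time in round $j$. By (1) this sums to $O(n^2)$.

Suppose that Line 3 inspects $(p,q)$ in round $j$. Then $qu_i\in\{pu_i,\bot\}$ for all $i\ge j$, so $p$ and $q$ never lie in distinct classes again. Hence Line 3 inspects each pair at most once during the whole execution.

*Lines 4–9.* At the start we build, in $O(kn)$ time, the list of preimages of each element of $Q\cup\{\bot\}$ under each letter. The $a$-predecessors of a pair form the product of two such lists. They can be enumerated in constant time plus constant time per predecessor.

Every pair is expanded at most once, and every pair is an $a$-predecessor of at most one pair. So the expansions cost $O(kn^2)$ in total. The overhead of the sweeps is $O(n)$ per round.

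*Lines 10–11.* The test takes $O(|S_j|^2)$ time, which sums to $O(n^2)$. By Invariant 4.2(2), the witness is $wu_i$ with $|w|\le jn$. We apply $w$ to each state of $S_j$ letter by letter, and then use the table of $u_i$. By (1), the total time for this is proportional to at most
$$\sum_{j\ge1} jn\,|S_j|\;\le\;n^2\sum_{j\ge1}\frac{j}{2^{\,j-1}}\;=\;4n^2 .$$
The word returned in round $j$ takes $O(jn)$ rules, and $j\le\log_2n+1$. ∎

## 5 Implementation details

It remains to meet the other budgets. Line numbers now refer to Algorithm 1.

**Routes.** Put $x_r=y_r=\varepsilon$. A backward breadth-first search from $r$ gives, for every $q\ne r$, a letter $a$ such that $qa$ is closer to $r$. We put $x_q=a\,x_{qa}$. A forward search gives, for every $q\ne r$, a parent $p$ and a letter $a$ with $pa=q$. We put $y_q=y_p\,a$. Each route needs one rule and one composition of tables, so Line 1 takes $O(kn+n^2)$ time.

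**Words.** The arguments at Lines 4 and 14 are products of at most four words with known tables, so they are evaluated in $O(n)$ time. The same bound holds for the new table at Line 17, since $uy_tu$ maps every state into $S\cup\{\bot\}$, where the values of $w$ are known.

Lines 10 and 16 are scans of tables. For Line 13 we compute the sizes of the classes of $\hat u$ and of $u$, and select a state whose two classes have equal size. As one of them contains the other, they coincide. All of this takes $O(n)$ time.

**Counters.** Testing all routes from scratch at Line 3 could take quadratic time per test. Instead, we maintain the numbers $|Sgu|$ under reductions.

Each class of $u$ has a name in $\{1,\dots,n\}$, and each state records the name of its class, if it has one. For every route $g$ and every class $K$ we store
$$\mathit{count}[g,K]=|\{s\in S\mid sg\in K\}|.$$
We also store the number $\mathit{hit}[g]$ of classes with a positive counter. It is adjusted whenever a counter changes from zero or to zero. Clearly $\mathit{hit}[g]=|Sgu|$. Line 3 therefore looks for a route with $0<\mathit{hit}[g]<|S|$, which takes $O(n)$ time. The counters are initialised in $O(n^2)$ time.

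Suppose that `reduce` replaces $u$ and $S$ by $u'$ and $S'$, and let $d=|S|-|S'|\geq1$. We update in three steps.

1. For each of the $d$ states $s\in S\setminus S'$ and each route $g$, decrement $\mathit{count}[g,K]$ if $sg$ lies in a class $K$ of $u$. The counters now describe $S'$ with respect to the old classes.
2. Every old class is either contained in a class of $u'$ or mapped to $\bot$ by $u'$. Give each new class the name of one old class contained in it. Exactly $d$ names fall out of use. The two tables let us find them, and update the name recorded at each state, in $O(n)$ time.
3. For each discarded name $K$ and each route $g$, add $\mathit{count}[g,K]$ to the counter of the new class containing $K$, if there is one. Then set $\mathit{count}[g,K]$ to zero.

Steps 1 and 3 perform $O(d)$ operations for each of the $2n$ routes. Hence `reduce` takes $O(dn)$ time.

**Space.** The tables, counters, marks, witnesses and rules occupy $O(n^2)$ registers. The input and the preimage lists occupy $O(kn)$.

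As the table of $u$ is available throughout, this proves Theorem 1.1 for strongly connected automata.

## 6 Arbitrary complete automata

Let $A$ be complete, with sink components $C_1,\dots,C_m$ and $C=C_1\cup\dots\cup C_m$. These are found in $O(kn)$ time. Each $C_i$ is itself a complete, strongly connected DFA. Algorithm 1 computes its rank $\rho_i$ and a word $v_i$ with $|C_iv_i|=\rho_i$. Since the components are disjoint, all these runs together take $O(kn^2)$ time and produce $O(n\log^2n)$ rules.

We next construct a word $z$ with $Qz\subseteq C$. A backward search from $C$ gives, for every state $q$, a word $z_q$ with $qz_q\in C$. As for the routes, this takes $O(n)$ rules, and all tables are computed in $O(kn+n^2)$ time. Start with $z=\varepsilon$. While $Qz$ contains a state $q\notin C$, replace $z$ by $zz_q$. No transition leaves $C$, so each step increases the number of states that $z$ maps into $C$. There are at most $n$ steps, each taking $O(n)$ time and one rule.

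Now let $v=z\,v_1v_2\cdots v_m$. Every word maps $C_i$ into itself, so $|C_i\,v_1\cdots v_m|\le|C_iv_i|=\rho_i$. Hence
$$|Qv|\le\rho_1+\dots+\rho_m .$$
Conversely, for any word $w$ the sets $C_iw$ are disjoint subsets of $Qw$. They are non-empty by completeness, so $|C_iw|\ge\rho_i$. The rank of $A$ is therefore $\rho_1+\dots+\rho_m$, and $v$ attains it.

If $m=1$, the table of $v$ is obtained from the table of $z$ and the table of $v_1$ on $C_1$. Otherwise we evaluate the whole program on $Q$, at $O(n)$ time per rule. This can be done rule by rule within $O(n^2)$ space, because the tables of the intermediate suffixes of a returned witness are used only once and need not be kept. This completes the proof of Theorem 1.1. ∎

## References

[1] M. V. Berlinkov. On two algorithmic problems about synchronizing automata. DLT 2014. arXiv:1312.2226.

[2] M. V. Berlinkov, R. Ferens, A. Ryzhikov and M. Szykuła. Synchronization of strongly connected partial DFAs and prefix codes. arXiv:2101.05057. Preliminary version at STACS 2021.

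[3] J. Berstel, D. Perrin and C. Reutenauer. *Codes and Automata*. Cambridge University Press, 2010.

[4] J. Černý. Poznámka k homogénnym experimentom s konečnými automatmi. *Matematicko-fyzikálny časopis* 14(3):208–216, 1964.

[5] D. Eppstein. Reset sequences for monotonic automata. *SIAM Journal on Computing* 19(3):500–510, 1990.

[6] J. Friedman. On the road coloring problem. *Proceedings of the AMS* 110(4):1133–1135, 1990.

[7] J. Hopcroft. An $n\log n$ algorithm for minimizing states in a finite automaton. In *Theory of Machines and Computations*, 189–196. Academic Press, 1971.

[8] S. Kiefer and A. Ryzhikov. Spectral and combinatorial methods for efficiently computing the rank of unambiguous finite automata. *Logical Methods in Computer Science* 22(3), 2026. arXiv:2511.09703.

[9] P. M. Neumann. Primitive permutation groups and their section-regular partitions. *Michigan Mathematical Journal* 58:309–322, 2009.

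[10] R. Paige and R. E. Tarjan. Three partition refinement algorithms. *SIAM Journal on Computing* 16(6):973–989, 1987.

[11] J.-É. Pin. Utilisation de l'algèbre linéaire en théorie des automates. In *Actes du 1er Colloque AFCET-SMF de Mathématiques Appliquées*, 85–92, 1978.

[12] I. K. Rystsov. Rank of a finite automaton. *Cybernetics and Systems Analysis* 28(3):323–328, 1992.

[13] M. Szykuła. Improving the upper bound on the length of the shortest reset word. STACS 2018. arXiv:1702.05455.

[14] A. N. Trahtman. Modifying the upper bound on the length of minimal synchronizing word. FCT 2011.

[15] M. V. Volkov. Synchronization of finite automata. *Russian Mathematical Surveys* 77(5):819–891, 2022.
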